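\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\begin{document}

\title[Galois boundedness of the compositum]{Galois boundedness of the compositum of all degree $d$ extensions of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compositum $k^{[d]}$ of the degree $d$ extensions of a number field $k$ is called Galois bounded if its finite Galois subextensions are generated by elements of uniformly bounded degree. Gal and Grizzard proved that this holds when $d$ is prime and fails when $\gcd(d,\varphi(d))>1$. We give a necessary and sufficient condition on $d$ for it to hold over every $k$. The condition $\gcd(d,\varphi(d))=1$ is not sufficient. However, $33$ is the only exception among products of two primes, and for almost all $d$ with $\gcd(d,\varphi(d))=1$, elements of degree at most $d$ are enough. We also show that, for large $m$, the least $d$ such that $k^{[d]}$ contains every extension of degree at most $m$ is $4^{\lfloor (m-1)/2\rfloor}$.
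\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an algebraic closure of it. For a positive integer $d$ put
\[
k^{[d]}=k\big(\beta ~\big|~ [k(\beta):k]=d\big),\qquad k^{(d)}=k^{[1]}k^{[2]}\cdots k^{[d]}.
\]
Following Gal and Grizzard \cite{GG}, we call $k^{[d]}/k$ \emph{Galois bounded}, with constant $c$, if each of its finite Galois subextensions is generated by elements of degree at most $c$ over $k$.

The fields $k^{(d)}$ appear in work of Bombieri and Zannier on heights \cite{BZ}, and Checcoli \cite{Ch} discovered that they need not be Galois bounded. Gal and Grizzard proved that $k^{[d]}/k$ is Galois bounded, with constant $d$, when $d$ is prime. Over a number field they proved that it is Galois unbounded when $d$ is not squarefree, or has prime factors $p,q$ with $q\equiv1\pmod p$. The integers that escape this second result are the \emph{cyclic numbers}, those with $\gcd(d,\varphi(d))=1$. As far as we know, none of the composite cyclic numbers $15,33,35,51,\dots$ has been decided.

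One might expect every cyclic number to give a Galois bounded extension. This is false, because simple groups produce further obstructions. The following definition accounts for all of them. We write $\binom nj_q$ for the number of $j$-dimensional subspaces of $\FF_q^n$, and $r$ always denotes a prime.

\begin{definition}\label{adm}
A triple $(m,r,t)$ is \emph{exceptional} if there are a nonabelian simple group $T$, a subgroup $U$ of index $m$, and a character $\psi:U\to\FF_r^\times$ with $\psi^t=1$, such that the trivial module occurs as a composition factor of $\Ind_U^T\psi$, and occurs at least twice if $\psi=1$.

A pair $(r,t)$ is \emph{attached} to an integer $e$ in the following cases:
\begin{enumerate}
\item[(i)] $e$ is prime and $(r,t)=(e,e-1)$;
\item[(ii)] $e$ is prime, $r\mid e-1$, and $t=1$;
\item[(iii)] $e=\binom nj_q$, where $2\le j\le n/2$ and $q$ is a power of a prime $p$; some power $r^v>1$ divides $\gcd(n,j,q-1)$; and $t$ is the order of the subgroup of $(\ZZ/r^v)^\times$ generated by $p$, together with $-1$ if $n=2j$.
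\end{enumerate}

A cyclic number $d$ is \emph{admissible} if, whenever $me\mid d$ and $(r,t)$ is attached to $e$, we have $r\nmid t$ and $(m,r,t)$ is not exceptional.
\end{definition}

\begin{theorem}\label{main}
For a positive integer $d$ the following are equivalent:
\begin{enumerate}
\item[(a)] $k^{[d]}/k$ is Galois bounded for every number field $k$;
\item[(b)] no transitive group of degree $d$ has a central chief factor inside its commutator subgroup;
\item[(c)] $d$ is admissible.
\end{enumerate}
If they hold, then $k^{[d]}/k$ is Galois bounded with constant $(d!)^2$ for every field $k$. If they fail, there is a number field $k_0$ such that $k^{[d]}/k$ is Galois unbounded for every number field $k\supseteq k_0$.
\end{theorem}

For each $d$, admissibility is a finite computation with simple groups; we do not have a closed list of the exceptional triples. The field $k_0$ is needed only to realize certain finite groups as Galois groups, and we cannot take $k_0=\QQ$ in general. The remaining results are explicit and hold over every number field.

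\begin{theorem}\label{unb}
If $k$ is a number field, then $k^{[d]}/k$ is Galois unbounded when
\begin{enumerate}
\item[(a)] $d$ is divisible by $33$, or
\item[(b)] $d$ is divisible by $e\binom nj$, where $e$ is prime, $j\le n/2$, and $e(e-1)$ has a common prime factor with $\binom ni$ for some $i\le j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{two}
Let $k$ be a number field and let $d$ be a product of two primes. Then $k^{[d]}/k$ is Galois bounded if and only if $\gcd(d,\varphi(d))=1$ and $d\ne33$.
\end{theorem}

The case $j=1$ of Theorem \ref{unb}(b) is the unboundedness theorem of \cite{GG}. The case $j=2$ covers all proper multiples of $15$ and of $91$. The cyclic numbers below $595$ with more than two prime factors are $255$, $345$, $435$, $455$ and $561$, so the question is now settled over every number field for all $d<595$.

For most cyclic numbers we obtain the best constant. Call a cyclic number $d$ \emph{generic} if every nonsolvable primitive group whose degree $e$ divides $d$ contains $A_e$.

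\begin{theorem}\label{gen}
If $d$ is generic and $k$ is any field, then $k^{[d]}/k$ is Galois bounded with constant $d$. All but $O\big(x(\log\log x)^{-1/4}\big)$ of the cyclic numbers up to $x$ are generic.
\end{theorem}

Over a number field, an $S_d$-extension shows that the constant cannot be lowered. Erd\H{o}s \cite{Er} proved that the number of cyclic numbers up to $x$ is asymptotic to $\exp(-\gamma)x/\log\log\log x$, where $\gamma$ is Euler's constant. This gives the following.

\begin{corollary}
For every number field $k$,
\[
\#\{d\le x ~|~ k^{[d]}/k\text{ is Galois bounded}\}\sim\frac{\exp(-\gamma)\,x}{\log\log\log x}.
\]
\end{corollary}

Gal and Grizzard also showed that, for a number field $k$ and $d\ge5$, some prime $p<d$ satisfies $k^{[p]}\not\subseteq k^{[d]}$. Our last result gives the sharp form of this for large $d$.

\begin{theorem}\label{cont}
Let $k$ be a number field.
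\begin{enumerate}
\item[(a)] The least prime $p$ with $k^{[p]}\not\subseteq k^{[d]}$ is at most $(1+o(1))\log_2d$ as $d\to\infty$.
\item[(b)] If $m\ge5$, then $k^{(m)}\subseteq k^{[d]}$ for $d=4^{\lfloor(m-1)/2\rfloor}$. If $m$ is sufficiently large, no smaller $d$ has this property.
\end{enumerate}
\end{theorem}

Sections \ref{groups} and \ref{galois} collect the tools from group theory and Galois theory. Section \ref{unbsec} constructs the obstructions and proves Theorem \ref{unb}. Section \ref{bddsec} shows that there are no others, which completes Theorem \ref{main}. Theorems \ref{two}, \ref{gen} and \ref{cont} are proved in Sections \ref{twosec}, \ref{gensec} and \ref{contsec}. Several of the results we quote depend on the classification of finite simple groups.

\section{Preliminaries on group theory}\label{groups}

A cyclic number is squarefree, and is odd if it exceeds $2$. If $d$ is cyclic and $me\mid d$, then $m$ is prime to $e\varphi(e)$. The properties of being cyclic, admissible or generic pass to divisors.

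Call a finite group $G$ \emph{bad} if it has a central chief factor inside $G'$. Equivalently, some quotient $Q$ of $G$ has $Z(Q)\cap Q'\ne1$. For example, a nonabelian group of prime power order is bad.

A \emph{group of type $d$} is a finite permutation group $G$ whose orbit lengths divide $d$. For each orbit, choose an unrefinable chain of subgroups from $G$ down to a point stabilizer. A \emph{step} is a pair $L>L^-$ of consecutive terms of one of these chains, and its \emph{component} is the primitive group $X$ induced by $L$ on $L/L^-$. If $m=[G:L]$ and $e=[L:L^-]$, then $me\mid d$. The section $\core_G(L)/\core_G(L^-)$ is a subdirect product of $m$ copies of a normal subgroup of $X$. By the Jordan--H\"older theorem, every chief factor $W$ of $G$ is $G$-isomorphic to one inside such a section. In particular,
\begin{equation}\label{cent}
[G:C_G(W)]\le d!.
\end{equation}

For a $G$-module $V$, let $[V,G]$ be the submodule generated by the elements $gv-v$. The condition on $V=\Ind_U^T\psi$ in Definition \ref{adm} says exactly that $[V,T]$ has a trivial composition factor.

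An \emph{$(r,t)$-module} for a group $H$ is a cyclic $r$-group $B$ on which $H$ acts through a character $\chi:H\to\ZZ_r^\times$ with $\chi^{r-1}=\chi^t=1$. Suppose that $H\le G$, $N\unlhd G$ and $V=\Ind_H^GB$. The restriction of $V$ to $N$ is a direct sum of $G$-conjugates of $\Ind_{N\cap H}^NB$, and $[N:N\cap H]$ divides $[G:H]$. Moreover,
\begin{equation}\label{coinv}
V/[V,N]\cong\begin{cases}\Ind_{HN}^GB&\text{if $\chi$ is trivial on $N\cap H$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where in the first case $N$ acts trivially on $B$.

\begin{lemma}\label{red}
Let $H$ be a subgroup of $G$ of index $m$ prime to $r$, let $B$ be an $(r,t)$-module for $H$, and let $V=\Ind_H^GB$. If no triple $(m',r,t)$ with $m'\mid m$ is exceptional, then $[V,G]$ has no trivial composition factor.
\end{lemma}

\begin{proof}
If $|B|=r^a$, then $V$ has a filtration with $a$ quotients isomorphic to $V/rV$. Counting trivial composition factors and using (\ref{coinv}) with $N=G$, we reduce to $a=1$.

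We induct on $|G|$. If $G$ is trivial or has prime order, then $V$ is semisimple and the claim is clear. If $G$ is nonabelian simple, the claim is the hypothesis. Otherwise take a normal subgroup $1<N<G$. By induction applied to $N$, the module $[V,N]$ has no trivial composition factor, even as an $N$-module. By (\ref{coinv}) and induction applied to $G/N$, the $G$-module $[V,G]/[V,N]$ has none either.
\end{proof}

We will use two classification results.
\begin{enumerate}
\item[(P1)] A solvable primitive group of squarefree degree $e$ has $e$ prime and lies in $\FF_e\rtimes\FF_e^\times$. A nonsolvable primitive group of odd squarefree degree has simple socle $S$. By the tables of Li and Seress \cite{LS}, either $S$ is alternating, sporadic, $\PSL_2(p)$ or $\PSL_2(p^2)$ with $p$ prime, or $S$ is of Lie type and its point stabilizer is parabolic.
\item[(P2)] The nonabelian simple transitive groups of prime degree $m$ are $A_m$; $\PSL_2(11)$ and $M_{11}$ with $m=11$; $M_{23}$ with $m=23$; and $\PSL_n(q)$ on points or hyperplanes, with $m=(q^n-1)/(q-1)$. See \cite{Fe}.
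\end{enumerate}

\section{Galois theory and embedding problems}\label{galois}

The next two statements turn boundedness and unboundedness into group theory.

\begin{proposition}\label{dict}
Suppose that, whenever $G$ has type $d$ and $G/N$ has a unique minimal normal subgroup $A/N$, some subgroup of index at most $c$ in $G$ contains $N$ but not $A$. Then $k^{[d]}/k$ is Galois bounded with constant $c$ for every field $k$.
\end{proposition}

\begin{proof}
The subgroup in the hypothesis has core $N$. Every proper normal subgroup of $G$ is an intersection of such subgroups $N$, hence of subgroups of index at most $c$. A finite Galois subextension of $k^{[d]}/k$ lies in the splitting field of finitely many separable irreducible polynomials whose degrees divide $d$. The Galois group of this splitting field has type $d$, and the Galois correspondence finishes the proof.
\end{proof}

Both \cite{Ch} and \cite{GG} prove Galois unboundedness with extraspecial groups, an idea attributed to Lucchini. The central product construction behind those groups applies to any bad group.

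\begin{lemma}\label{central}
Let $k$ be a number field and let $G$ be a bad transitive group of degree dividing $d$. If every power $G^n$ is a Galois group over $k$, then $k^{[d]}/k$ is Galois unbounded.
\end{lemma}

\begin{proof}
Choose a quotient $Q$ of $G$ with a central subgroup $Z\le Q'$ of prime order. Let $Q_n$ be the quotient of $Q^n$ by $\{(z_i)\in Z^n~|~\prod z_i=1\}$, and identify the image of $Z^n$ with $Z$. Since $k^{[e]}\subseteq k^{[d]}$ for $e\mid d$, some subextension of $k^{[d]}/k$ has Galois group $Q_n$.

Let $J$ be a subgroup of $Q_n$ not containing $Z$. The complex permutation representation on $Q_n/J$ has an irreducible constituent $\rho_1\otimes\dots\otimes\rho_n$ that is nontrivial on $Z$. Each $\rho_i$ is then nontrivial on $Q'$, so it has degree at least $2$. Thus $[Q_n:J]\ge2^n$, and $Z$ fixes every element of the subextension of degree less than $2^n$.
\end{proof}

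A group is \emph{regular} over $k$ if it is the Galois group of an extension of $k(x)$ in which $k$ is algebraically closed. The following facts can be found in \cite{MM}.
\begin{enumerate}
\item[(R1)] Every finite group is regular over some number field. If $G$ is regular over a number field $k_0$, then every $G^n$ is a Galois group over every number field containing $k_0$.
\item[(R2)] The groups $S_n$, $A_n$ and $M_{11}$ are regular over $\QQ$. If $G$ is regular over $\QQ$ and $V$ is a finite $G$-module, then so is $V\rtimes G$.
\item[(R3)] If $K/k$ is a Galois extension of number fields with group $G$ and $V$ is a finite $G$-module, then $K$ lies in a Galois extension of $k$ with group $V\rtimes G$.
\end{enumerate}

\section{Unboundedness: proof of Theorem \ref{unb}}\label{unbsec}

\begin{lemma}\label{construct}
If $d$ is not admissible, there is a bad transitive group of degree $d$.
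\end{lemma}

\begin{proof}
It is enough to find one of degree dividing $d$, since we may multiply it by a regular cyclic group. If $d$ is not cyclic, use $C_p\wr C_p$ in degree $p^2$, or $(C_q\rtimes C_p)\wr C_p$ in degree $pq$ with $p\mid q-1$.

Now let $me\mid d$ and let $(r,t)$ be attached to $e$. In case (iii), let $X$ be $\mathrm{P\Gamma L}_n(q)$ acting on $j$-dimensional subspaces, extended by a duality if $n=2j$. The outer diagonal automorphisms of $\PSL_n(q)$ form a cyclic group of order $\gcd(n,q-1)$. The Frobenius automorphism acts on it as the $p$th power map, and the duality acts by inversion. So $X$ maps onto $(\ZZ/r^v)\rtimes\Gamma$, with $\Gamma\le(\ZZ/r^v)^\times$ of order $t$, and the kernel is transitive. If $r\mid t$, a Sylow $r$-subgroup of this quotient is nonabelian, and its preimage in $X$ is bad and transitive.

We may therefore assume that $r\nmid t$ and that $(m,r,t)$ is exceptional. Let $\mu_t\le\FF_r^\times$ have order $t$. There is a transitive group $X$ of degree $e$ with a surjection onto $\FF_r\rtimes\mu_t$ under which the preimage of $\FF_r$ is transitive. We take $\FF_e\rtimes\FF_e^\times$ in case (i), $C_e\rtimes C_r$ in case (ii), and the group above in case (iii).

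Let $V=\Ind_U^T\psi$ be as in Definition \ref{adm}. Then $V\rtimes T$ is bad, because $[V,T]$ lies in its commutator subgroup. Since $T$ acts by monomial matrices, $V\rtimes T$ is a subgroup of $(\FF_r\rtimes\mu_t)\wr S_m$ that contains $\FF_r^m$ and permutes the $m$ factors transitively. Its preimage in $X\wr S_m$ is bad and transitive of degree $me$.
\end{proof}

\begin{lemma}\label{m11}
Let $U=M_{10}<M_{11}$, and let $\psi$ be the unique nontrivial linear character of $U$, which has order $2$. For odd $r$, the $\FF_r$-module $\Ind_U^{M_{11}}\psi$ has a trivial composition factor if and only if $r=3$.
\end{lemma}

\begin{proof}
The group $M_{11}$ acts doubly transitively on $12$ points, say with character $\pi$. The stabilizer $\PSL_2(11)$ is doubly transitive on the usual $11$ points. Hence $U$ is transitive on the $12$ points, and so is the stabilizer of an unordered pair from the $11$ points, which has order $144$.

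The kernel $A_6$ of $\psi$ has no subgroup of index $12$, so it has two orbits on the $12$ points. Thus $\psi$ occurs in $\pi|_U$, and Frobenius reciprocity gives $\Ind_U^{M_{11}}\psi=\pi-1$ in characteristic zero. If $r=3$, the constant vectors in $\FF_r^{12}$ have coordinate sum zero, so this permutation module has at least two trivial composition factors. If $r>3$ it has only one, because there is a transitive subgroup of order prime to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
By Lemma \ref{m11}, the triple $(11,3,2)$ is exceptional. The proof of Lemma \ref{construct} gives a bad transitive group $\FF_3^{11}\rtimes M_{11}$ of degree $33$. Part (a) follows from (R1), (R2) and Lemma \ref{central}.

For (b), let $r$ be the common prime factor and put $m=\binom nj$. By \cite{GG} we may assume that $d$ is cyclic. Then $m$ is odd and prime to $r$, so $j\ge2$ and $n\ge6$. The permutation character of $S_n$ on $j$-subsets contains the one on $i$-subsets. The latter has degree divisible by $r$, so it has at least two trivial constituents modulo $r$. Hence $(m,r,1)$ is exceptional, with $T=A_n$. The bad group constructed above is $\FF_r^m\rtimes A_n$ if $r=e$, and $C_e^m\rtimes(\FF_r^m\rtimes A_n)$ if $r\mid e-1$. We conclude as in (a).
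\end{proof}

\section{Galois boundedness in admissible degree}\label{bddsec}

We first describe the primitive groups of admissible degree. By a cocycle we mean a map $\xi$ to a module satisfying $\xi(gh)=\xi(g)+g\xi(h)$. Its restriction to a normal subgroup that acts trivially on the module is an equivariant homomorphism.

\begin{lemma}\label{prim}
Let $X$ be a primitive group of admissible degree $e>1$. There are normal subgroups $X=X_0\ge\dots\ge X_s$ and cocycles $\xi_i:X\to B_i$, for $1\le i\le s$, such that:
\begin{enumerate}
\item[(a)] $X_s$ is trivial or nonabelian simple;
\item[(b)] $X_{i-1}$ acts trivially on $B_i$, and $X_i$ is the kernel of $\xi_i$ on $X_{i-1}$;
\item[(c)] each $B_i$ is an $(r,t)$-module, where $r\mid e\varphi(e)$ and $(r,t)$ is attached to a divisor of $e$.
\end{enumerate}
If $e$ is generic, we can also arrange that $|B_i|\le e$ and $t\mid\varphi(e)$.
\end{lemma}

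\begin{proof}
Let $S$ be trivial if $X$ is solvable, and the socle of $X$ otherwise. We will embed $X/S$ in a group $D\rtimes\Gamma$ with the following properties: $\Gamma$ is abelian, the primes dividing $|\Gamma|$ divide $\varphi(e)$, and $D$ is cyclic with Sylow subgroups as in (c). This suffices. Indeed, if $r\mid\varphi(e)$, then $(r,1)$ is attached to a prime factor of $e$. So we can take for the $\xi_i$ first the coordinates in a decomposition of $\Gamma$ into cyclic groups of prime power order, and then the coordinates in the Sylow subgroups of $D$.

If $X$ is solvable, use $\FF_e\rtimes\FF_e^\times$. Otherwise $e$ is odd and $\varphi(e)$ is even, so we may take $D=1$ and $\Gamma=X/S$ whenever $\Out(S)$ is an abelian $2$-group. These two cases prove the lemma for generic $e$. By (P1), we may now assume that $S$ is of Lie type over $\FF_q$, with $q=p^f$, that $S\neq\PSL_2(p)$, and that $e$ is the index of a parabolic subgroup. We use the description of $\Out(S)$ by diagonal, field and graph automorphisms \cite[\S2.5]{GLS}.

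Let $h$ be the largest integer such that the cyclotomic polynomial $\Phi_h(q)$ occurs in the order formula for $S$. It occurs in the order formula of no proper Levi subgroup, so $\Phi_h(q)\mid e$. Suppose that $p^{fh}=2^6$. Then either $|\Out(S)|\le2$, or $S$ is $\PSL_2(8)$, $\PSL_3(4)$ or $\mathrm{P\Omega}_8^+(2)$. For these three groups $9$ or $21$ divides $e$, which is impossible. In the remaining cases Zsigmondy's theorem gives a prime modulo which $p$ has order $fh$. This prime divides $e$, so
\begin{equation}\label{fh}
fh\mid\varphi(e).
\end{equation}

Suppose first that $S$ is not linear. We claim that it has no outer diagonal automorphisms. There are three cases to exclude.
\begin{itemize}
\item The group of outer diagonal automorphisms has even order. Then $q$ is odd and the relative Weyl group has type $B_n$, $D_n$ or $E_7$. Its proper parabolic subgroups have even index. By the Bruhat decomposition, $e$ is a sum of an even number of powers of $q$, so $e$ is even.
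\item $S=\PSU_n(q)$ and an odd prime $r$ divides $\gcd(n,q+1)$. The number of totally singular $j$-spaces is
\[
\prod_{i=n-2j+1}^n\big(q^i-(-1)^i\big)\Big/\prod_{i=1}^j(q^{2i}-1).
\]
This polynomial in $q$ is divisible by $(q+1)^j$. For $j=1$ its value is divisible by $r^2$, because $r^2\mid q^n-(-1)^n$. So $r^2\mid e$ in every case.
\item $S=E_6(q)$ with $3\mid q-1$, or $S={}^2E_6(q)$ with $3\mid q+1$. Then $e$ is divisible by $q^6+q^3+1$ or $q^6-q^3+1$ respectively, hence by $3$. But $h$ is $12$ or $18$, so $3\mid\varphi(e)$ by (\ref{fh}).
\end{itemize}
Furthermore, if $S=\mathrm{P\Omega}_8^+(q)$, then $X$ induces no triality on the Dynkin diagram, since a parabolic subgroup of triality-invariant type has index divisible by $(q^2+1)^2$. Thus $X/S$ is abelian. Its order divides $2f$, or $3f$ when $S={}^3D_4(q)$, in which case $h=12$. By (\ref{fh}) we can take $D=1$.

Finally let $S=\PSL_n(q)$, so that $h=n$. Let $D$ be the group of outer diagonal automorphisms, of order $\gcd(n,q-1)$. Let $\Gamma$ be generated by the field automorphisms, together with the inverse transpose if $X\not\le\mathrm{P\Gamma L}_n(q)$. By (\ref{fh}), every prime dividing $|D\rtimes\Gamma|$ divides $\varphi(e)$.

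By primitivity there are two possibilities, up to duality. Either $X$ acts on $j$-spaces with $j\le n/2$, and $n=2j$ if $X\not\le\mathrm{P\Gamma L}_n(q)$; or $X\not\le\mathrm{P\Gamma L}_n(q)$ acts on incident pairs of subspaces of dimensions $j<n/2$ and $n-j$. In the second case
\[
e=\binom nj_q\binom{n-j}j_q=\binom n{2j}_q\binom{2j}j_q.
\]
Let $r^v>1$ be the order of a Sylow subgroup of $D$. Then $r\nmid e$ and $\binom nj_q\equiv\binom nj\pmod r$. The identity $j\binom nj=n\binom{n-1}{j-1}$ gives $r^v\mid j$. If $t$ is the order of the group induced by $\Gamma$ on this Sylow subgroup, then $(r,t)$ is attached to $\binom nj_q$ or to $\binom{2j}j_q$, according as $X$ does or does not lie in $\mathrm{P\Gamma L}_n(q)$. That number divides $e$, so admissibility gives $r\nmid t$, and (c) holds.
\end{proof}

The next proposition is the core of the proof. It implies that, in a quotient of a group of type $d$ with a unique minimal normal subgroup, the centralizer of that subgroup is abelian. The same property underlies the theory of residually small varieties of Freese and McKenzie \cite{FM}.

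\begin{proposition}\label{key}
Let $d$ be admissible, let $G$ have type $d$, and let $M\unlhd G$. There are a finite $G/M$-module $P$ and a cocycle $\Xi:G\to P$ such that $M$ centralizes no chief factor of $G$ inside $R=\ker(\Xi|_M)$. The module $P$ is a direct sum of modules $\Ind_{LM}^GB$, where $L>L^-$ is a step and $B$ is one of the modules that Lemma \ref{prim} provides for its component.
\end{proposition}

\begin{proof}
Fix a step $L>L^-$ with component $X$ of degree $e$, and put $m=[G:L]$. Apply Lemma \ref{prim} and inflate $B_i$ and $\xi_i$ to $L$. Let $K_i$ be the core in $G$ of the preimage of $X_i$ in $L$. Then $K_0=\core_G(L)$, and $K_s/\core_G(L^-)$ is a possibly empty product of nonabelian simple groups.

Put $V_i=\Ind_L^GB_i$. Choose coset representatives $x_1,\dots,x_m$ for $G/L$, and write $gx_\nu=x_{g\nu}g_\nu$ with $g_\nu\in L$. Then
\[
\widehat\xi_i(g)=\sum_\nu x_{g\nu}\otimes\xi_i(g_\nu)
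\]
is a cocycle $G\to V_i$, and it induces a $G$-equivariant embedding of $K_{i-1}/K_i$ in $V_i$. Let $P$ be the direct sum of the modules $V_i/[V_i,M]$, over all steps and all $i$, and let $\Xi$ be the cocycle given by the $\widehat\xi_i$. By (\ref{coinv}), $P$ has the stated form.

Since $me\mid d$, the index $m$ is prime to $|B_i|$. By admissibility, Lemma \ref{red} applies to $\Ind_{L\cap M}^MB_i$. Hence $[V_i,M]$ has no trivial composition factor as an $M$-module.

An abelian chief factor of $G$ inside $R$ is $G$-isomorphic to one inside some section $(R\cap K_{i-1})/(R\cap K_i)$. By the definition of $R$, this section embeds in $[V_i,M]$, so $M$ does not centralize the factor. Nor does $M$ centralize a nonabelian chief factor inside $R$, because $R\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (b) fails, then (R1) and Lemma \ref{central} provide the field $k_0$. In particular (a) implies (b). Lemma \ref{construct} shows that (b) implies (c).

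Assume (c). We verify the hypothesis of Proposition \ref{dict} with $c=(d!)^2$. Put $W=A/N$ and $M=C_G(W)$, so that $[G:M]\le d!$ by (\ref{cent}). If $W$ is nonabelian, then $M=N$ is the required subgroup.

If $W$ is abelian, apply Proposition \ref{key}. If $R\not\le N$, then $A\le RN$ and $W\cong(A\cap R)/(N\cap R)$, which is impossible because $M$ centralizes $W$. Therefore
\begin{equation}\label{chain}
R\le N<A\le M.
\end{equation}
As $M/R$ embeds in $P$, the group $M/N$ is abelian, and its exponent divides $d!$. Choose a linear character of $M/N$ that is nontrivial on $W$. Its kernel in $M$ has index at most $(d!)^2$ in $G$, and contains $N$ but not $A$.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{twosec}

\begin{lemma}\label{prime}
If $m\ne r$ is prime and $(m,r,t)$ is exceptional, then $m=11$, $r=3$ and $t$ is even.
\end{lemma}

\begin{proof}
Let $V=\Ind_U^T\psi$ be as in Definition \ref{adm}. Its restriction to a subgroup of order $m$ is the regular module, so $V$ has at most one trivial composition factor. Hence $\psi\ne1$, the prime $r$ is odd, and $U$ is not perfect. By (P2), $T$ is $M_{11}$ or $\PSL_n(q)$, where we regard $A_5$ as $\PSL_2(4)$. Lemma \ref{m11} deals with $M_{11}$, and it remains to exclude $\PSL_n(q)$.

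If $T=\PSL_3(2)$, then $\psi$ is the sign character of $S_4$. It induces to the irreducible character of degree $7$, which is $\pi-1$ for the permutation character $\pi$ of degree $8$. A Sylow $2$-subgroup is transitive on the $8$ points, so $V$ has no trivial composition factor.

In the other cases $\gcd(n,q-1)$ is a proper divisor of $m$, so it equals $1$ and $T=\mathrm{SL}_n(q)$. We may assume that $U$ fixes a line, and then $U/U'\cong\FF_q^\times$ through its action on that line. So $V$ is the space of functions $u:\FF_q^n\setminus\{0\}\to\FF_r$ with $u(ax)=\omega(a)u(x)$, for some nontrivial character $\omega:\FF_q^\times\to\FF_r^\times$.

Suppose that $r\nmid q$. Taking invariants under the unitriangular group is then exact. The invariants in $V$ have a basis of $n$ functions, on which a diagonal matrix $(a_1,\dots,a_n)$ acts by the scalars $\omega(a_i)^{-1}$. None of these characters of the diagonal subgroup is trivial, so $V$ has no trivial composition factor.

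Suppose that $q=r^f$. Let $\overline S^\lambda$ be the degree $\lambda$ part of $\FF_q[x_1,\dots,x_n]/(x_1^r,\dots,x_n^r)$. By \cite{BS}, every composition factor of $V\otimes\FF_q$ is a tensor product of Frobenius twists
\[
\bigotimes_{i=0}^{f-1}\big(\overline S^{\lambda_i}\big)^{(r^i)},\qquad 0\le\lambda_i\le n(r-1),\qquad \omega(a)=a^{\sum\lambda_ir^i}.
\]
If this has dimension one, each $\lambda_i$ is $0$ or $n(r-1)$. Then $\omega(a)=a^{nb}$, where $0\le b\le q-1$ and each digit of $b$ in base $r$ is $0$ or $r-1$. Since $\omega^{r-1}=1$ and $\gcd(n,q-1)=1$, the integer $b$ is a multiple of $(q-1)/(r-1)$. Its $f$ digits are therefore equal. So $b$ is $0$ or $q-1$, contradicting $\omega\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The conditions are necessary by \cite{GG} and Theorem \ref{unb}(a). Let $d\ne33$ be a cyclic product of two primes. By Theorem \ref{main} it suffices to show that $d$ is admissible. Let $me\mid d$ and let $(r,t)$ be attached to $e$. Note that a triple with $m=1$ is never exceptional.

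In cases (i) and (ii) we have $r\nmid t$, and $m$ is $1$ or a prime other than $r$. By Lemma \ref{prime}, an exceptional triple would force case (i) with $e=3$ and $m=11$.

In case (iii), $q\ge3$. Zsigmondy's theorem, applied to $q^i-1$ for $n-j<i\le n$, gives $j$ distinct prime factors of $e$. So $j=2$ and $m=1$. Then $r^v=2$ and $t=1$, as required.
\end{proof}

\section{The optimal constant: proof of Theorem \ref{gen}}\label{gensec}

A generic number is not divisible by $15$, since $A_6$ is primitive on $15$ pairs. Also, a nonabelian simple transitive group of generic degree $n$ is $A_n$. Indeed, a maximal subgroup containing a point stabilizer must be $A_{e-1}<A_e$ for some odd $e\mid n$. If the stabilizer were smaller, then either $e=5$ and $15\mid n$, or $e\geq7$ and $A_{e-1}$ would have a primitive action of odd degree dividing $n$. Both contradict genericity.

We need two standard facts from Clifford theory. Let $N\unlhd G$, and let $Y$ be a simple $\overline{\FF}_rN$-module with stabilizer $I$ in $G$.
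\begin{enumerate}
\item[(C1)] If a semisimple $I$-module restricts to a sum of copies of $Y$, then it induces to a semisimple $G$-module.
\item[(C2)] If $Y$ extends to $I$, then the tensor product of the extension with a semisimple $I/N$-module is semisimple.
\end{enumerate}

\begin{lemma}\label{ss}
Let $H\le G$ have generic index $m$ prime to $r$, and let $\chi:H\to\overline{\FF}_r^\times$ have order $t$ prime to $m$. If $r=2$, assume that $15\nmid mt$. Then $\Ind_H^G\chi$ is semisimple.
\end{lemma}

\begin{proof}
We induct on $m$, and may assume $m>1$. Let $K=\core_G(H)$. If the stabilizer $I\ge H$ of $\chi|_K$ is a proper subgroup of $G$, we apply induction to $\Ind_H^I\chi$ and use (C1). Otherwise the transfer of $\chi$ to $G$ restricts to $\chi^m$ on $K$, so a power of it extends $\chi|_K$. Twisting by the inverse of this power and dividing by $K$, we may assume that $K=1$. Let $N$ be a minimal normal subgroup of $G$, and put $V=\Ind_H^{NH}\chi$.

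Suppose that $N$ is an abelian $\ell$-group. Since $m$ is squarefree, $[N:N\cap H]=\ell$. As $\ell\nmid rt$, the restriction $V|_N$ is the sum of the $\ell$ distinct characters $\lambda$ of $N/(N\cap H)$. Let $I_\lambda$ be the stabilizer of $\lambda$ in $G$. Then $V$ is a direct sum of modules induced from the groups $I_\lambda\cap NH$, by the characters $xh\mapsto\lambda(x)\chi(h)$, whose orders divide $\ell t$. The group $I_\lambda$ is either $G$ or the centralizer of the section $N/(N\cap H)$, so $H$ normalizes it. Hence
\[
[I_\lambda:I_\lambda\cap NH]=[I_\lambda H:NH]
\]
divides $m/\ell$. Induction and (C1) finish this case.

Suppose that $N$ is nonabelian, and let $\Delta=NH/H$. Each simple factor of $N$ that acts nontrivially on $\Delta$ is a group $A_n$ with orbits of length $n$. There is only one such factor $T$. Indeed, a second one could not preserve an orbit of $T$, because $A_n$ has trivial centralizer in $S_n$. Their product would then have orbits of length $n^2$, which does not divide $m$. Thus $|\Delta|=n$, and $N\cap H$ is the product of $A_{n-1}<T$ with the other factors.

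If $\chi$ is trivial on $N\cap H$, it extends to a character $\chi'$ of $NH/N$. Then $V=\chi'\oplus(Y\otimes\chi')$, where $Y$ is the deleted permutation module for $S_n$, of dimension $n-1$. Otherwise $n=5$ and $\chi$ has order $3$ on $A_4$, so our hypotheses give $r>5$. Since $H$ preserves $\chi|_{A_4}$, it acts on $\Delta$ by even permutations. Hence $NH=T\times C$ and $H=A_4\times C$, where $C$ is the kernel on $\Delta$. Then $V=Y\otimes\chi'$, where $\chi'=\chi|_C$ and $Y$ is a simple $S_5$-module of dimension $5$.

In both cases $Y$ is simple over $N$, and it is a module for its stabilizer $I=N_G(T)$ through $I\to\Aut(T)=S_n$. The order of $\chi'$ divides $t$. By induction, $\Ind_{NH}^G\chi'$ and $\Ind_{NH}^I\chi'$ are semisimple. By (C2) and (C1), so is
\[
\Ind_{NH}^G(Y\otimes\chi')=\Ind_I^G\big(Y\otimes\Ind_{NH}^I\chi'\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{cogen}
Let $P=\bigoplus P_i$ be a finite direct sum, where $P_i=\Ind_{H_i}^GB_i$ and $B_i$ is an $(r,r-1)$-module for $H_i$. If $P/rP$ is semisimple, then every quotient of $P$ embeds in a direct sum of copies of the $P_i$.
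\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the $\ZZ_rG$-lattice induced from the character of $B_i$, so that $P_i=\Lambda_i/|B_i|\Lambda_i$. Two $(r-1)$st roots of unity in $\ZZ_r$ are equal if they agree modulo $r$. Mackey's formula therefore shows that every $G$-map $\Lambda_i/r\Lambda_i\to\Lambda_j/r\Lambda_j$ lifts to a $G$-map $\Lambda_i\to\Lambda_j$. By lifting idempotents, each $\Lambda_i$ is a direct sum of lattices with simple reduction. Two such summands with isomorphic reductions are isomorphic.

Group the resulting summands of $P$ by their reductions. Different groups have no composition factor in common, so every submodule of $P$ splits accordingly. It is thus enough to treat a quotient of $\bigoplus_j\Lambda/r^{b_j}\Lambda$, for one lattice $\Lambda$ with simple reduction.

Put $E=\End_G(\Lambda)$. Then $E/rE=\End_G(\Lambda/r\Lambda)$ is a finite field. By Nakayama's lemma, $E$ is generated over $\ZZ_r$ by one element, so it is a discrete valuation ring with uniformizer $r$. By the density theorem and Nakayama's lemma, $\ZZ_rG$ maps onto the matrix ring $\End_E(\Lambda)$. Morita equivalence with $E$ now shows that our quotient is a direct sum of modules $\Lambda/r^b\Lambda$ with $b\le\max b_j$. Each of these embeds in the largest $\Lambda/r^{b_j}\Lambda$, which is a summand of some $P_i$.
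\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $d$ be generic. No divisor of $d$ is of the form (iii) in Definition \ref{adm}. In cases (i) and (ii), Lemma \ref{ss} shows that the relevant modules $V=\Ind_U^T\psi$ are semisimple, so $[V,T]$ has no trivial composition factor. Hence $d$ is admissible. We verify the hypothesis of Proposition \ref{dict} with $c=d$. Put $W=A/N$.

If $W$ is nonabelian, it arises from a step with component $A_e$ or $S_e$, where $e$ is odd. So $W\cong A_e^u$ with $eu\le d$. The group $G/N\le\Aut(W)=S_e\wr S_u$ acts faithfully on $eu$ points, and we take the stabilizer of a point moved by $A$.

If $W$ is abelian, put $M=C_G(W)$ and take $P$, $\Xi$ and $R$ from Proposition \ref{key}. By (\ref{chain}), $\Xi(N)$ is a proper submodule of $\Xi(A)$. By Lemma \ref{ss}, Lemma \ref{cogen} applies to each primary part of $P$. So there is a $G$-map $\theta$ from $P$ to one of its summands $V=\Ind_{LM}^GB$ that kills $\Xi(N)$ but not $\Xi(A)$.

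The group $V\rtimes G/M$ acts by affine maps on the disjoint union of $[G:LM]$ copies of $B$, and $V$ acts faithfully there. This set has at most $d$ points, because $|B|\le[L:L^-]$. Let $G$ act on it through $g\mapsto(\theta\Xi(g),gM)$. Then $N$ acts trivially and $A$ does not, and again we take the stabilizer of a point moved by $A$.

It remains to count. Let $\mathcal E$ be the set of odd degrees $e$ of nonsolvable primitive groups not containing $A_e$. Cameron, Neumann and Teague \cite{CNT} showed that the number of degrees $e\le x$ of primitive groups other than $A_e$ and $S_e$ is $2\pi(x)+O(\sqrt x)$, where $\pi(x)$ counts primes. These degrees include $p$ and $p+1$ for every prime $p\ge5$. So $\mathcal E$ has $O(\sqrt x)$ composite members up to $x$. By (P2) it also has $O(\sqrt x)$ prime members up to $x$.

Put $y=(\log\log x)^{1/2}$. The number of integers up to $x$ with a divisor in $\mathcal E$ greater than $y$ is $O(x/\sqrt y)$. Any other nongeneric cyclic number has a prime factor $p\le y$, and hence no prime factor congruent to $1$ modulo $p$. The number of integers up to $x$ with no such prime factor is $O(x(\log x)^{-1/(p-1)})$, uniformly in $p$ \cite{Po}. Summing over $p\le y$ gives $O(xy\exp(-y))$, which completes the proof.
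\end{proof}

\section{Proof of Theorem \ref{cont}}\label{contsec}

We use the following consequence of the theorem of Feit and Tits \cite{FT} and the known minimal degrees of projective representations of $A_n$; see \cite[\S5.3]{KL}. If $n$ is large, $\ell$ is prime, and $A_n$ is a section of $\mathrm{GL}_u(\ell)$, then either $u\ge n-1$, or $u=n-2$ and $\ell\mid n$.

\begin{lemma}\label{div}
Let $k$ be a number field, let $n$ be large, and suppose that $k^{[n]}\subseteq k^{[d]}$. Then $d$ is divisible by the index of a maximal subgroup of $A_n$, or by $\ell^{n-1}$ for a prime $\ell$, or by $\ell^{n-2}$ for a prime $\ell\mid n$.
\end{lemma}

\begin{proof}
Since $S_n$ is a Galois group over $k$, it is a quotient of a group of type $d$. So $A_n$ is a composition factor of a primitive group $X$ of degree $e\mid d$. If $X$ is affine, we apply the result just quoted. Otherwise its socle is $S^u$ with $S$ nonabelian simple. If $S\cong A_n$, the orbits of one simple factor have length greater than $1$ and dividing $e$, which gives the first alternative. If not, then $u\ge n$, because $\Out(S)$ is solvable. By the O'Nan--Scott theorem \cite[Chapter 4]{DM}, $e$ is then a $u$th power or a multiple of $|S|^{\lceil u/2\rceil}$. As $4$ divides $|S|$, we get the second alternative.
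\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $m\to\infty$, and suppose that $d<2^m$ and that $k^{[p]}\subseteq k^{[d]}$ for all primes $p\le m$. Choose a prime power $\ell^a$ dividing $d$ with $a$ maximal. Bochert's bound \cite[Theorem 3.3B]{DM} says that a proper primitive subgroup of $A_n$ has index at least $\frac12\lfloor(n+1)/2\rfloor!$. This exceeds $d$ when $n>m/\sqrt{\log m}$. So for each prime $p$ with $\max(a+2,m/\sqrt{\log m})<p\le m$, Lemma \ref{div} makes $d$ a multiple of the index of an intransitive maximal subgroup of $A_p$, and hence of $p$. The prime number theorem gives
\[
m\log2>\log d\ge a\log\ell+(m-a)-o(m).
\]
It follows that $a=m-o(m)$ and $\ell=2$. In particular $m\le(1+o(1))\log_2d$, which proves (a).

For $m\ge5$, the group $S_m$ acts faithfully on its fully deleted permutation module $V$ over $\FF_2$, which has order $4^{\lfloor(m-1)/2\rfloor}$. The Galois closure of an extension of degree at most $m$ has a group $G\le S_m$, and $V\rtimes G$ acts faithfully and transitively on $V$. By (R3), $k^{(m)}\subseteq k^{[|V|]}$.

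For minimality it suffices to treat odd $m$. Suppose that $k^{(m)}\subseteq k^{[d]}$ with $d<2^{m-1}$, for arbitrarily large odd $m$. Write $d=2^aw$ with $w$ odd, and put $h=m-1-a$. Then $h\ge1$ and $w<2^h$, and $h=o(m)$ by the first paragraph.

Let $n=m$, or $m-h+2\le n\le m$. The last two alternatives of Lemma \ref{div} are impossible, so the index of a maximal subgroup of $A_n$ divides $d$. This subgroup is not primitive, by Bochert's bound. Nor is it the stabilizer of a partition into $b\ge3$ equal parts. The number of such partitions is $3^{n-o(n)}$ for $b=3$ and at least $(b!)^{n/b-1}$ in general, so it exceeds $(2.1)^n$ for large $n$. The index is therefore $\binom nj$ or $\frac12\binom n{n/2}$. Thus the odd part of $\binom nj$ divides $w$, for some $j$ depending on $n$ with $1\le j\le n/2$.

A prime power dividing $\binom nj$ is at most $n$. Hence $\binom nj\le nw<n2^h$. Since $\binom n{h+1}\ge n2^h$ when $n\ge4(h+1)$, we get $j\le h$. Taking $n=m$, which is odd, we also get $w\ge(m-1)/2$. So $h\to\infty$.

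A prime $\ell>h$ divides at most one of the $h-1$ integers $n$ above. By the identity $j\binom nj=n\binom{n-1}{j-1}$, the power of $\ell$ in that integer divides $w$. So the part of $\binom m{h-1}$ made up of primes greater than $h$ divides $w$. Therefore
\[
2^h>w\ge\binom m{h-1}m^{-\pi(h)}\ge(m/h)^{h-1-\pi(h)}\,h^{-\pi(h)}.
\]
This is impossible, because $m/h\to\infty$, $\pi(h)=o(h)$ and $h^{\pi(h)}=\exp(O(h))$.
\end{proof}

\end{document}
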